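\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\def \R {\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Optimal growth for the infinity obstacle problem]{Optimal growth for the infinity obstacle problem\\ from a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $C^{1,\frac{1}{3}}$ estimate of Rossi, Teixeira and Urbano at the free boundary of the infinity obstacle problem directly from the definition of viscosity solution. The proof uses neither compactness nor a comparison principle, and gives an explicit constant for all free boundary points and all radii.
\end{abstract}


\keywords{Infinity Laplacian; obstacle problem; free boundary; viscosity solution}

\subjclass[2020]{35B65, 35R35, 35J94}

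\maketitle

\section{Introduction}

The exponent $4/3$ runs through the regularity theory of the infinity Laplacian
$$
\Delta_\infty u = \langle D^2u\, Du, Du\rangle .
$$
It appears in Aronsson's infinity harmonic function $|x_1|^{4/3}-|x_2|^{4/3}$, which rules out any interior regularity beyond $C^{1,\frac13}$. Positive results are hard to obtain: see \cite{S, ESa} for the plane, \cite{ESm} for higher dimensions, and \cite{OAI, X} for recent progress. For the obstacle problem, however, the optimal exponent has long been known at the free boundary. Rossi, Teixeira and Urbano proved in \cite[Theorem 3.3]{RTU} that a solution of the zero obstacle problem satisfies
\begin{equation}\label{intro}
\sup_{B_r(x_0)} u \le C\, r^{4/3}
\end{equation}
at every free boundary point $x_0$, with $C$ depending only on the data. The purpose of this note is to give a proof of their theorem that takes a few lines and quotes no other result.

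\medskip

Two routes to \eqref{intro} are available in the literature. The first is by compactness. The original proof is a dyadic blow-up, which draws on a penalization of the problem, interior Lipschitz estimates, the stability of viscosity solutions and Harnack's inequality. Ara\'ujo and Teymurazyan \cite[Theorem 3.1]{AT}, also arguing by blow-up, observed that the estimate only requires $u$ to be a nonnegative supersolution.

The second route is by comparison with radial functions. In this way Bhattacharya and Mohammed \cite[Theorem 7.1]{BM} obtained a Harnack inequality for nonnegative solutions of $\Delta_\infty u\le f$, from which \eqref{intro} follows for small $r$. The shortest argument we know of, and the closest to ours, is that of Chen and Jiang \cite[Theorem 3.1]{CJ} for the equation $\Delta_\infty u=\lambda u_+^m$, $0<m<3$. Arguing by contradiction, they place a multiple of $(R-|x-y|)^{4/(3-m)}$ below $u$ at a point $y$, remove a small ball around the vertex, and apply the comparison principle of \cite{ALT} in the remaining annulus. This gives the optimal constant at points closer to the free boundary than to the fixed one. They do not treat the obstacle problem, but their argument carries over to it if one uses the comparison principle of Lu and Wang \cite{LW}.

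\medskip

Our test function $\varphi$ is the barrier of Chen and Jiang with $m=0$, and our local constant is the corresponding value of theirs. The simplification is that $u$ and $\varphi$ need never be compared: we only ask where $u-\varphi$ is smallest. By the definition of supersolution, this happens either at the vertex or on the fixed boundary, and each alternative gives \eqref{intro} at once. The comparison principle, which is the one non-elementary ingredient of the second route, drops out, together with the annulus and the verification of boundary inequalities. The second alternative also covers large radii and free boundary points near the fixed boundary, with no further argument. Testing against a smooth strict subsolution is of course a standard device \cite{CIL}. For infinity superharmonic functions it underlies comparison with cones \cite{CEG} and Bhattacharya's elementary proof of Harnack's inequality \cite{B}.

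Section \ref{S.problem} states the problem and section \ref{S.growth} contains the proof. Two radial examples, in an appendix, show that the estimate is sharp and explain how the equation has to be read.

\section{The zero obstacle problem for the $\infty$--Laplacian}\label{S.problem}

Let $B_r(x)$ denote the open ball of $\R^d$ with center $x$ and radius $r$, and let $B_1=B_1(0)$. As in \cite{RTU}, the source term $f$ is continuous in $B_1$ and
\begin{equation}\label{f}
0<\nu\le f\le M<\infty .
\end{equation}
A solution of the zero obstacle problem is a function $u\in C(B_1)$ such that
\begin{equation}\label{OP}
u\ge 0 \ \text{ in } B_1, \qquad \Delta_\infty u\le f \ \text{ in } B_1, \qquad \Delta_\infty u= f \ \text{ in } \{u>0\},
\end{equation}
in the viscosity sense; in short, $\min\{f-\Delta_\infty u,\,u\}=0$. Recall that $\Delta_\infty u\le f$ means that $\Delta_\infty\varphi(p)\le f(p)$ whenever $\varphi$ is of class $C^2$ near $p$ and $u-\varphi$ has a local minimum at $p$. The reverse inequality is defined in the same way with local maxima. The free boundary is $B_1\cap\partial\{u>0\}$, and $u$ vanishes on it. In the Dirichlet problem one also asks that
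\begin{equation}\label{BC}
u\in C(\overline{B_1}), \qquad u=g>0 \ \text{ on } \partial B_1 .
\end{equation}

\begin{remark}\label{R.def}
{\rm In \cite{RTU} the equation is written $\min\{\Delta_\infty u-f,\,u\}=0$, and its solution is defined, in the proof of Theorem 3.1 there, as the pointwise infimum of the class
$$
\mathcal{A}=\left\{ v\in C(\overline{B_1}) \ : \ v\ge 0,\ \ \Delta_\infty v\le f \text{ in } B_1,\ \ v\ge g \text{ on } \partial B_1 \right\}.
$$
The inequality $\Delta_\infty u\le f$ in the whole ball is thus part of the notion of solution, and \eqref{intro} is false without it (see the appendix). Our proof also applies directly to this infimum, with no need to know that it solves \eqref{OP}; see Remark \ref{R.perron}.}
\end{remark}

We need one computation. For $x\ne y$, a radial function $h(|x-y|)$ has infinity Laplacian $(h')^2h''$. Hence, for $a,r>0$,
\begin{equation}\label{phi}
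\varphi(x)=a\,(r-|x-y|)^{4/3} \quad\text{satisfies}\quad \Delta_\infty\varphi=\frac{64}{81}\,a^3 \quad\text{if } 0<|x-y|<r .
\end{equation}
The right-hand side exceeds $M$ exactly when $a$ exceeds
$$
\kappa:=\left(\frac{81M}{64}\right)^{1/3}.
$$

\section{Sharp growth at the free boundary}\label{S.growth}

We now prove the theorem of \cite{RTU}, with explicit constants.

\begin{theorem}[$C^{1,\frac13}$ estimate at the free boundary]\label{main}
Let $u$ solve \eqref{OP} and let $x_0\in B_1$ be a free boundary point, or any other zero of $u$. Then
\begin{equation}\label{OG}
\sup_{B_r(x_0)\cap B_1} u\le C\,r^{4/3}
\end{equation}
\begin{itemize}
\item[(i)] for $0<r\le \frac12(1-|x_0|)$, with $C=\kappa$;
\item[(ii)] for every $r>0$, with $C=\kappa\,\dfrac{\max g}{\min g}$, if $u$ also satisfies \eqref{BC}.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $y\in B_r(x_0)\cap B_1$ and $a>\kappa$, and let $\varphi$ be as in \eqref{phi}. Let $p$ be a minimum point of $u-\varphi$ on the compact set $K=\overline{B_r(y)}\cap\overline{B_1}$. (In case (i) we have $K\subset B_1$, so $u$ is continuous on $K$ in both cases.) Since $u(x_0)=0<\varphi(x_0)$, the minimum is negative, and so
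$$
0\le u(p)<\varphi(p)\le a\,r^{4/3}.
$$
In particular, $|p-y|<r$. If $p$ belonged to $B_1\setminus\{y\}$, it would be an interior point of $K$ near which $\varphi$ is smooth, and \eqref{OP} would give $\frac{64}{81}a^3=\Delta_\infty\varphi(p)\le M$, against the choice of $a$. Therefore $p=y$ or $p\in\partial B_1$.

If $p=y$, then $u(y)<a\,r^{4/3}$. If $p\in\partial B_1$, we are in case (ii) and $\min g<a\,r^{4/3}$. Now $u$ has no positive interior maximum, since a constant test function would give $0\ge f$ there. Hence
$$
u(y)\le\max g<\frac{\max g}{\min g}\,a\,r^{4/3}.
$$
Letting $a\downarrow\kappa$, we obtain \eqref{OG}.
\end{proof}

The constants do not depend on $x_0$, on $\nu$ or on the dimension. If $u$ is a bounded solution and no boundary values are prescribed, part (i) still gives \eqref{OG} for every $r>0$, with $C$ the larger of $\kappa$ and $\left(2/(1-|x_0|)\right)^{4/3}\sup u$.

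\begin{remark}\label{R.perron}
{\rm Suppose $u$ is only known to be the infimum of the class $\mathcal{A}$ of Remark \ref{R.def}, and $u(x_0)=0$. Given $y$ and $a$ as above, choose $v\in\mathcal{A}$ with $v(x_0)<\varphi(x_0)$. The first paragraph of the proof, applied to $v$, yields a point $p\in(\{y\}\cup\partial B_1)\cap K$ with $v(p)<a\,r^{4/3}$. The second paragraph then goes through, because $u(y)\le v(y)$, $v\ge g$ on $\partial B_1$, and the constant $\max g$ belongs to $\mathcal{A}$. So neither the existence and uniqueness theory of \cite{RTU} nor the bound $|\Delta_\infty u|\le M$ of \cite[Lemma 3.2]{RTU} is used, even implicitly.}
\end{remark}

\bigskip

\begin{center}
{\sc Appendix: Two radial examples}
\end{center}

\medskip

Take $f\equiv M$. For $0<s<1$, consider
$$
u(x)=\kappa\,(|x|-s)_+^{4/3}.
$$
This function is of class $C^1$ and, by the computation in \eqref{phi}, it solves $\Delta_\infty u=M$ classically where $|x|>s$. Where $|x|\le s$, its gradient vanishes, so every test function touching it from below has zero infinity Laplacian at the contact point. Thus $u$ solves \eqref{OP} and \eqref{BC}, with $g$ constant. For $|x_0|=s$ and $0<r\le 1-s$, we have
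$$
\sup_{B_r(x_0)}u=\kappa\,r^{4/3},
$$
so equality is attained in both parts of Theorem \ref{main}. Neither the exponent $4/3$ nor the constant $\kappa$ can be improved.

\medskip

Next, consider
$$
w(x)=\kappa\left((1+|x|)^{4/3}-1\right).
$$
It is nonnegative, vanishes only at the origin, solves $\Delta_\infty w=M$ classically in $\{w>0\}$, and equals a positive constant on $\partial B_1$. However, $w(x)\ge\frac43\kappa|x|$, so \eqref{intro} fails at the free boundary point $0$. No $C^2$ function touches $w$ from above at the origin, so $w$ even solves $\min\{\Delta_\infty w-M,\,w\}=0$ if this equation is read literally in the viscosity sense. What $w$ violates is the inequality $\Delta_\infty w\le M$ at the origin. Indeed, for every $L>0$, the function $\kappa x_1+Lx_1^2$ touches $w$ locally from below there, and its infinity Laplacian at that point is $2L\kappa^2$. This is why the problem must be understood as in \eqref{OP}.

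\end{document}
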